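\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newcommand{\bepr}{{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vol}{{\rm vol}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{Oblique collisions in molecular dynamics: the sharp ternary estimate and its higher-order analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ spheres in $\R^n$ that interact through frictionless binary collisions, when only the total mass and energy are known. The ternary estimate stated by Serre in 2019 would allow at most $O(N^{3/2})$ collisions that are both strong and oblique. We show that it fails, and we prove a weighted estimate which is optimal in $N$ and in the weight. It has an absolute constant, and it is stronger than the original one wherever the original argument applies. We also prove estimates of order $N^{1+1/\ell}$ for every $\ell\le n$, with optimal exponents. In three dimensions, they bound the genuinely three-dimensional collision patterns by $O(N^{4/3})$.
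\end{abstract}

\section{The particle system}

Let $N$ spheres of radius $a>0$ and mass $m$ move in $\R^n$ without overlapping, during an open time interval which may be the whole line. We work with the models of \cite{Ser19}. The velocity of a sphere is constant on each {\em flight}, that is, between two of its collisions. A flight that reaches an end of the time interval is regarded as infinitely long. Collisions are binary, and a compact time interval contains finitely many of them. When two spheres with centers $y,y_1$ collide, their velocities jump from $v,v_1$ to $v',v_1'$, with
\begin{equation}\label{eq:rule}
v'-v=v_1-v_1'=\gamma\,(y-y_1),\qquad\gamma=\frac{|v'-v|}{2a}>0 .
\end{equation}
Thus momentum is conserved, there is no friction, and the spheres push each other. Kinetic energy may be exchanged with non-negative internal energies, while the total energy $E>0$ stays constant. If there is no internal energy, we speak of {\em elastic} spheres.

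With $M=Nm$, we define a reference speed, a space-time position and a space-time velocity by
$$\vv=\sqrt{E/M},\qquad x=(\vv t,y),\qquad V=\frac{dx}{dt}=(\vv,v).$$
The energy will be used only through the inequality $\sum_\alpha|v_\alpha|^2\le2N\vv^2$, which gives at every instant
\begin{equation}\label{eq:flux}
\sum_{\alpha=1}^N|V_\alpha|\le\sqrt3\,N\vv .
\end{equation}

A collision creates a {\em kink} in each of two trajectories. We write $|W_0\wedge\cdots\wedge W_\ell|$ for the volume of the parallelepiped spanned by the $W_j$, and we attach to a collision, and to both of its kinks, the number
$$D=|V\wedge V'\wedge V_1|=\left(\vv^2|(v'-v)\wedge(v_1-v)|^2+|v\wedge v'\wedge v_1|^2\right)^{1/2}.$$
Since $V+V_1=V'+V_1'$, any three of the four velocities give the same $D$. We call a collision {\em $\epsilon$-oblique} if $|(v'-v)\wedge(v_1-v)|\ge\epsilon\vv^2$. The left-hand side is the jump $|v'-v|$ times the tangential relative speed.

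\section{Results}

In these notations, the main theorem of \cite{Ser19} asserts a binary and a ternary estimate:
\begin{align}
\sum_{\rm kinks}\frac{|V\wedge V'|^2}{|V|\,|V'|}&\le c_n(N\vv)^2,\label{eq:oldbin}\\
\sum_{\rm coll.}D\,\frac{(|V|^2+|V'|^2+|V_1|^2+|V_1'|^2)^{1/4}}{(|V|\,|V'|\,|V_1|\,|V_1'|)^{1/2}}&\le c_n(N\vv)^{3/2}.\label{eq:oldter}
\end{align}
The argument given for (\ref{eq:oldter}) uses implicitly that the four flights adjacent to a collision have space-time length at least $a$. We shall see that (\ref{eq:oldter}) is false without such a restriction.

The correct estimate involves the following weight. Consider a particle whose velocity has jumps $J_j$ at times $t_j$. At its $i$-th kink, define
\begin{equation}\label{eq:theta}
I=\inf_u\left\{2a\int_\R\dot u^2\,dt+\sum_j|J_j|\,u(t_j)^2\right\},\qquad\theta=\frac{|J_i|}I\in(0,1],
\end{equation}
where $u$ is Lipschitz, compactly supported, and $u(t_i)=1$. A tent function gives, for all $T_\pm>0$,
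\begin{equation}\label{eq:tent}
I\le\frac{2a}{T_-}+\frac{2a}{T_+}+\sum_{-T_-<t_j-t_i<T_+}|J_j|.
\end{equation}
Hence $\theta$ is close to $1$ when the adjacent flights are much longer than $a/|J_i|$. In general, it is the share of this collision in the impulse that the particle receives around time $t_i$.

\begin{thm}\label{th:ter}
In every dimension, every motion satisfies
\begin{equation}\label{eq:ter}
\sum_{\rm kinks}\sqrt{\theta\,|V\wedge V'\wedge V_1|}\le7\,(N\vv)^{3/2}.
\end{equation}
\end{thm}

\begin{cor}\label{c:ter}
{\rm(i)} For $k\ge1$, at most $7N^{3/2}\sqrt{k/\epsilon}$ collisions are $\epsilon$-oblique and have $\theta\ge1/k$ at one of their kinks.

{\rm(ii)} If all speeds are at most $A\vv$ and all flights last at least $\tau$, the number of $\epsilon$-oblique collisions is at most
$$C_{\epsilon,A}\,N^{3/2}\left(1+\frac a{\vv\tau}\right)^{1/4}.$$

{\rm(iii)} Inequality (\ref{eq:oldter}) holds, with $c_n=25$, if the sum is restricted to the collisions whose four adjacent flights have space-time length at least $a$.
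\end{cor}

The bound (i) has the right order in both $N$ and $k$.

\begin{thm}\label{th:opt}
Let $n\ge2$, and let $k\ge1$ and $N\ge5k$ be integers. For a set of initial data of positive measure, $N$ elastic spheres in $\R^n$ undergo at least $\frac1{45}N^{3/2}k^{1/2}$ collisions that are $4$-oblique, involve speeds at most $7\vv$, and have $\theta\ge\frac1{5k}$ at both kinks.
\end{thm}

For $k=\lfloor N/5\rfloor$, the left-hand side of (\ref{eq:oldter}) is at least $cN^2\vv^{3/2}$, so that (\ref{eq:oldter}) fails in every dimension $n\ge2$. Moreover, if (\ref{eq:ter}) holds with some constant when $\sqrt\theta$ is replaced by a non-decreasing function $f(\theta)$, then $f(\theta)=O(\sqrt\theta)$.

One collision spans at most three directions of space-time. To go below the exponent $\frac32$ we look at several collisions together. An {\em $\ell$-string} consists of $\ell$ consecutive kinks of one particle, whose successive velocities are $V^0,\ldots,V^\ell$. Let $\tau^*$ be the time between its first and last kinks. Let $\tau_*$ be the duration of the shortest flight, of either colliding sphere, that begins or ends at one of these $\ell$ collisions. We put $\rho=1+2\tau^*/\tau_*$.

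\begin{thm}\label{th:high}
For $1\le\ell\le n$, every motion satisfies
\begin{equation}\label{eq:high}
\sum_{\ell\text{\rm-strings}}\rho^{-\frac{\ell-1}2}\,|V^0\wedge\cdots\wedge V^\ell|^{1/\ell}\le C_\ell\,(N\vv)^{1+\frac1\ell},
\end{equation}
where $C_\ell$ depends only on $\ell$.
\end{thm}

\begin{prop}\label{p:ex}
{\rm(a)} If $n\ge3$, the exponent $\frac14$ in Corollary \ref{c:ter}{\rm(ii)} cannot be lowered, even for elastic spheres.

{\rm(b)} For $1\le\ell\le n$, the exponent of $N$ in (\ref{eq:high}) cannot be lowered, even for elastic spheres.

{\rm(c)} For $\ell=2\le n$, the estimate (\ref{eq:high}) is false without the factor involving $\rho$.
\end{prop}

\paragraph{Comments.}
\begin{itemize}
\item The quantity $D$ enters (\ref{eq:ter}) through its square root, and large velocities are not penalized. Even for long flights, this is stronger than (\ref{eq:oldter}).
\item The wedge product in (\ref{eq:high}) is at least $\vv\,|J_1\wedge\cdots\wedge J_\ell|$, where the $J_j$ are the jumps along the string. In $\R^3$, there are therefore at most $C\rho_0\,\epsilon^{-1/3}N^{4/3}$ strings with $|\det(J_1,J_2,J_3)|\ge\epsilon\vv^3$ and $\rho\le\rho_0$. The radius plays no role here.
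\item For $\ell=1$, (\ref{eq:high}) reads $\sum|V\wedge V'|\le C(N\vv)^2$, which implies (\ref{eq:oldbin}). Up to the dependence of the constant on $n$, this case is due to Serre \cite{Ser21}.
\item We do not know the best power of $\rho$ in (\ref{eq:high}). The example for (c) uses internal energy, and we do not know whether elastic spheres need the weight. The example for (a) has $a/(\vv\tau)$ of order $N^2$, and intermediate values are left open.
\end{itemize}

The closest earlier work is \cite{Ser21}, a later version of \cite{Ser19}, which proves $\sum|V\wedge V'|\le c_n(N\vv)^2$ for elastic spheres. Its main theorem has no ternary part. A version for bounded domains, again of order $N^2$, is given in \cite{Ser24}. Without weights the picture is very different. The total number of elastic collisions is bounded in terms of $N$ alone, by Burago, Ferleger and Kononenko \cite{BFK} (see Burdzy \cite{Bur} for an improvement). It can however be exponential, as shown by Burago and Ivanov \cite{BI} for $n\ge3$ and by Qiu \cite{Qiu} for $n=2$.

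Three ideas below are Serre's: joining the two kinks of a collision to obtain a balanced graph \cite{Ser19}, testing the balance against a potential of optimal transport \cite{Ser18}, and concentrating Monge--Amp\`ere mass at the vertices \cite{Ser21}. Related arguments give the discrete isoperimetric inequalities of Hamamuki \cite{Ham} and of Petrache and Gomez \cite{PG}. The obstacle to a ternary estimate is that the three edges at a kink are coplanar, and the third direction is found only on the partner's trajectory. The new ingredient is Lemma \ref{l:green}, which recovers this direction through a Green function.

\paragraph{Plan of the paper.}
Section \ref{s:graph} introduces the Laplacian of the graph of the motion. Section \ref{s:tools} turns local bounds on subgradients into global estimates. Theorem \ref{th:ter} and its corollary are proved in Section \ref{s:ter}, and Theorem \ref{th:high} in Section \ref{s:high}. Section \ref{s:ex} contains the examples.

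\section{The graph of the motion}\label{s:graph}

To prove the upper bounds, we may restrict the motion to a compact time interval and prolong the first and last flights into half-lines, ignoring any overlap that this creates. The operation can only decrease $I$ and $\rho$, and it preserves (\ref{eq:flux}). Until Section \ref{s:ex} we therefore assume that the kinks are finitely many. They are distinct points of $\R^{1+n}$.

If $x$ is a kink, $x^\sharp$ denotes the other kink of the same collision. Then (\ref{eq:rule}) becomes
\begin{equation}\label{eq:bal}
V'-V+\gamma\,(x^\sharp-x)=0.
\end{equation}
Let $\phi:\R^{1+n}\to\R$ be convex and Lipschitz. Its {\em slope} on a flight is its increment divided by the duration. On a half-line we take the limit of this quotient, which exists by convexity. If $s_-(x)$ and $s_+(x)$ are the slopes before and after the kink $x$, we define the Laplacian of $\phi$ by
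\begin{equation}\label{eq:c}
c(x)=s_+(x)-s_-(x)+\gamma\,\big(\phi(x^\sharp)-\phi(x)\big).
\end{equation}
By (\ref{eq:bal}), adding an affine function to $\phi$ does not change $c$. When we sum over the kinks, the terms in $\gamma$ cancel in pairs and the slopes telescope:
\begin{equation}\label{eq:sumc}
\sum_{\rm kinks}c(x)=\sum_{\alpha=1}^N(s_\alpha^{\rm last}-s_\alpha^{\rm first}).
\end{equation}

For a kink $x$ and a subgradient $p\in\partial\phi(x)$, we shall use the function
$$\psi_p(z)=\phi(z)-\phi(x)-p\cdot(z-x)\ge0.$$
On a flight of velocity $W$, its slope is that of $\phi$ minus $p\cdot W$. A bound on this slope that is uniform in $p$ thus confines $p\cdot W$ to an interval.

\begin{lemma}\label{l:basic}
Let $s_\pm$ denote the slopes of $\psi_p$, where $p\in\partial\phi(x)$.

{\rm(i)} At any kink $z$, with adjacent flights of durations $\tau_\pm\in(0,+\infty]$, we have $s_+(z)\ge-\psi_p(z)/\tau_+$ and $s_-(z)\le\psi_p(z)/\tau_-$.

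{\rm(ii)} The numbers $s_+(x)$, $-s_-(x)$ and $\gamma\psi_p(x^\sharp)$ are non-negative, and their sum is $c(x)$. In particular $c(x)\ge0$, and the points $(p\cdot V,p\cdot V')$, $p\in\partial\phi(x)$, lie in a triangle of area $\frac12c(x)^2$.
\end{lemma}

\bepr
Part (i) follows from $\psi_p\ge0$. Part (ii) follows from (i), from $\psi_p(x)=0$ and from (\ref{eq:c}).
\enpr

\section{Tools from convexity}\label{s:tools}

\subsection{Prescribed subdifferentials}

The next lemma is the classical solution of the semi-discrete transport problem (see \cite{AHA}). We recall the proof.

\begin{lemma}\label{l:OT}
Let $\xi_1,\ldots,\xi_r\in\R^d$ be distinct, let $\mu_i>0$, and let $B$ be the closed ball centered at $0$ of volume $\sum\mu_i$, with radius $R$. There is a convex, $R$-Lipschitz function $\Phi$ on $\R^d$ such that $\vol\partial\Phi(\xi_i)\ge\mu_i$ for all $i$.
\end{lemma}

\bepr
For $b\in\R^r$, put $f_b(p)=\max_i(p\cdot\xi_i-b_i)$ and $F(b)=\int_Bf_b\,dp+\sum\mu_ib_i$. The function $F$ is unchanged when a constant is added to all the $b_i$, and it is coercive on $\{\min b_i=0\}$. It therefore has a minimizer $b$. Now $\partial F/\partial b_i=\mu_i-\vol B_i$, where $B_i\subset B$ is the set on which the index $i$ realizes the maximum. Hence $\vol B_i=\mu_i$. The function $\Phi(\xi)=\max_{p\in B}(p\cdot\xi-f_b(p))$ satisfies $\Phi(\xi_i)\le b_i$, and $\Phi(\xi)\ge b_i+p\cdot(\xi-\xi_i)$ for $p\in B_i$. Thus $B_i\subset\partial\Phi(\xi_i)$.
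\enpr

\subsection{From local bounds to global estimates}

Fix $\ell\ge1$ and a set $\cal K$ of kinks. Suppose that each $x\in\cal K$ carries a number $\lambda_x>0$ and vectors $W_0^x,\ldots,W_\ell^x\in\R^{1+n}$. Given $\phi$, define
$$K_x=\{(p\cdot W_0^x,\ldots,p\cdot W_\ell^x)\,:\,p\in\partial\phi(x)\}\subset\R^{\ell+1}.$$

\begin{prop}\label{p:crit}
Assume that for some $\Lambda$ and every convex Lipschitz $\phi$,
\begin{equation}\label{eq:hyp}
\sum_{x\in\cal K}(\lambda_x\,\vol K_x)^{\frac1{\ell+1}}\le\Lambda\sum_{\rm kinks}c(x).
\end{equation}
Then
$$\sum_{x\in\cal K}\big(\lambda_x\,|W_0^x\wedge\cdots\wedge W_\ell^x|\big)^{1/\ell}\le\kappa_\ell\,\big(2\sqrt3\,\Lambda N\vv\big)^{1+\frac1\ell},$$
where $\kappa_\ell$ depends only on $\ell$, and $\kappa_2<1$.
\end{prop}

\bepr
Let $P:\R^{1+n}\to\R^{\ell+1}$ be a linear map that is injective on $\cal K$. Put
$$\mu_x=\big(\lambda_x|\det(PW_0^x,\ldots,PW_\ell^x)|\big)^{1/\ell},\qquad S=\sum_{x\in\cal K}\mu_x=\omega R^{\ell+1},$$
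where $\omega$ is the volume of the unit ball of $\R^{\ell+1}$. If $S>0$, apply Lemma \ref{l:OT} to the points $Px$ with $\mu_x>0$, and take $\phi=\Phi\circ P$. Since $\partial\phi(x)\supset P^T\partial\Phi(Px)$, we have $\lambda_x\vol K_x\ge\mu_x^{\ell+1}$. The slope of $\phi$ on a flight of velocity $V$ is at most $R|PV|$ in modulus. So (\ref{eq:hyp}) and (\ref{eq:sumc}) give
$$S\le\Lambda R\,\Sigma_P,\qquad\Sigma_P:=\sum_\alpha\big(|PV_\alpha^{\rm first}|+|PV_\alpha^{\rm last}|\big).$$
Eliminating $R$, we obtain $S\le\omega^{-1/\ell}(\Lambda\Sigma_P)^{1+1/\ell}$.

Now let the entries of $P$ be independent standard Gaussian variables. Almost surely, $P$ is injective on $\cal K$. By rotation invariance, $|PV|$ has the law of $|V|\,|g|$, and $|\det(PW_0,\ldots,PW_\ell)|$ has that of $|W_0\wedge\cdots\wedge W_\ell|\,|\det{\cal G}|$. Here $g$ and $\cal G$ are a standard Gaussian vector and square matrix of size $\ell+1$. Take expectations, and bound the norm of $\Sigma_P$ in $L^{1+1/\ell}$ by Minkowski's inequality and (\ref{eq:flux}). The result follows, with
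$$\kappa_\ell=\omega^{-1/\ell}\,\frac{\E|g|^{1+1/\ell}}{\E|\det{\cal G}|^{1/\ell}}\,.$$
For $\ell=2$, $|g|$ is a $\chi_3$ variable and $|\det{\cal G}|$ is a product of independent variables $\chi_1\chi_2\chi_3$. From $\E\chi_j^r=2^{r/2}\Gamma(\frac{j+r}2)/\Gamma(\frac j2)$ we get $\kappa_2=5/(2\sqrt3\,\Gamma(\frac34)^2)=0.96\ldots$
\enpr

\section{The ternary estimate}\label{s:ter}

\subsection{The third direction}

Lemma \ref{l:basic} controls the subgradients at a kink in two directions. We now control them in the direction of the partner's motion. The bound involves the values of $c$ all along the partner's trajectory, but these can be shared among its collisions without loss.

\begin{lemma}\label{l:green}
Let $\phi$ be convex and Lipschitz. There are numbers $\tilde c(x)\ge0$, with $\sum_{\rm kinks}\tilde c=\sum_{\rm kinks}c$, that have the following property. If $x$ is a kink with outgoing velocity $V'$, the numbers $p\cdot V'$, $p\in\partial\phi(x^\sharp)$, lie in an interval of length
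$$\frac{c(x^\sharp)+\tilde c(x)}{\theta(x)}\,.$$
\end{lemma}

\bepr
Fix a particle, with kinks $x_1,\ldots,x_q$ at times $t_1<\cdots<t_q$. Write $\tau_j=t_{j+1}-t_j$, $\gamma_j=|J_j|/2a$ and $c_j=c(x_j)$. Let $L$ be the symmetric matrix of the quadratic form
$$u^TLu=\sum_{j=1}^{q-1}\frac{(u_{j+1}-u_j)^2}{\tau_j}+\sum_{j=1}^q\gamma_ju_j^2 .$$
It is positive definite with non-positive off-diagonal entries, so that $G=L^{-1}$ has non-negative entries. Since $L$ maps $(1,\ldots,1)$ to $(\gamma_1,\ldots,\gamma_q)$, we have
\begin{equation}\label{eq:stoch}
\sum_jG_{ij}\gamma_j=1\qquad\hbox{for every }i.
\end{equation}
Define $\tilde c(x_i)=\gamma_i\sum_jG_{ij}c_j$. By (\ref{eq:stoch}) and the symmetry of $G$, we have $\sum_i\tilde c(x_i)=\sum_jc_j$.

The minimum of $u^TLu$ under the constraint $u_i=1$ is $1/G_{ii}$. Evaluating the test functions of (\ref{eq:theta}) at the times $t_j$, we find $I\ge2a/G_{ii}$, that is
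\begin{equation}\label{eq:thG}
\theta(x_i)\le\gamma_iG_{ii}.
\end{equation}

Fix $i$, and let $u_j=G_{ij}/G_{ii}\ge0$. Put $\dot u_j=(u_{j+1}-u_j)/\tau_j$ for $1\le j<q$, and $\dot u_0=\dot u_q=0$. For $j\ne i$, the equation $(Lu)_j=0$ reads $\dot u_j-\dot u_{j-1}=\gamma_ju_j$. Therefore
$$m_+:=-\dot u_i=\sum_{j>i}\gamma_ju_j\ge0,\qquad m_-:=\dot u_{i-1}=\sum_{j<i}\gamma_ju_j\ge0,$$
and (\ref{eq:stoch}) gives $m_-+\gamma_i+m_+=1/G_{ii}$.

Let $p\in\partial\phi(x_i^\sharp)$, and let $\psi_p$ be the associated function, which vanishes at $x_i^\sharp$. Denote by $g_j=\psi_p(x_j)$ its values at the kinks of our particle, and by $s_0,\ldots,s_q$ its slopes on the successive flights. From Lemma \ref{l:basic}, from (\ref{eq:c}) and from $\psi_p(x_j^\sharp)\ge0$, we have
\begin{equation}\label{eq:ode}
s_0\le0\le s_q,\qquad0\le g_i\le\frac{c(x_i^\sharp)}{\gamma_i}\,,\qquad s_j-s_{j-1}\le\gamma_jg_j+c_j.
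\end{equation}
Consider the Wronskian $w_j=u_js_j-\dot u_jg_j$. For $j<q$, it also equals $u_{j+1}s_j-\dot u_jg_{j+1}$. Hence, for $j>i$,
$$w_j-w_{j-1}=u_j(s_j-s_{j-1}-\gamma_jg_j)\le u_jc_j .$$
Since $w_q\ge0$ and $w_i=s_i+m_+g_i$, summation gives
$$s_i\ge-m_+g_i-\sum_{j>i}u_jc_j.$$
The same argument with time reversed gives $s_{i-1}\le m_-g_i+\sum_{j<i}u_jc_j$. With (\ref{eq:ode}) at $j=i$, this yields
$$s_i\le(m_-+\gamma_i)g_i+\sum_{j\le i}u_jc_j.$$
In these two bounds we may replace $g_i$ by $c(x_i^\sharp)/\gamma_i$, which is independent of $p$. Thus $s_i$ stays in a fixed interval, of length
$$\frac{c(x_i^\sharp)}{\gamma_iG_{ii}}+\sum_ju_jc_j=\frac{c(x_i^\sharp)+\tilde c(x_i)}{\gamma_iG_{ii}}\,.$$
As $s_i+p\cdot V'$ does not depend on $p$, the lemma follows from (\ref{eq:thG}).
\enpr

\subsection{Proof of Theorem \ref{th:ter}}

Let $x$ be a kink with velocities $V,V'$, and let $V_1,V_1'$ be the velocities at $x^\sharp$. To the point $x^\sharp$ we attach the number $\theta(x)$ and the vectors $V_1,V_1',V'$, whose wedge product has norm $D$. By Lemmas \ref{l:basic}(ii) and \ref{l:green}, the set $K_{x^\sharp}$ lies in a triangular prism, and
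$$\theta(x)\,\vol K_{x^\sharp}\le c(x^\sharp)^2\;\frac{c(x^\sharp)+\tilde c(x)}2\,.$$
By the arithmetic-geometric inequality, the cube root of the right-hand side is at most $\frac56c(x^\sharp)+\frac16\tilde c(x)$. Summing over $x$, we obtain (\ref{eq:hyp}) with $\ell=2$ and $\Lambda=1$. Proposition \ref{p:crit} gives (\ref{eq:ter}), because $(2\sqrt3)^{3/2}<7$.
\enpr

\subsection{Proof of Corollary \ref{c:ter}}

An $\epsilon$-oblique collision has $D\ge\epsilon\vv^3$, whence (i).

In case (ii), all jumps are at most $2A\vv$, and those of $\epsilon$-oblique collisions are at least $\epsilon\vv/2A$. With $T_\pm=T=\sqrt{a\tau/A\vv}$, (\ref{eq:tent}) gives
$$I\le\frac{4a}T+2A\vv\left(1+\frac{2T}\tau\right)=2A\vv+8\sqrt{\frac{aA\vv}\tau}\,.$$
Thus $1/\theta\le C_{\epsilon,A}(1+a/\vv\tau)^{1/2}$ at these collisions, and (i) applies.

For (iii), let $\mu\ge\nu$ be the two numbers $|V|,|V'|$, and $\mu_1\ge\nu_1$ the two numbers $|V_1|,|V_1'|$. Label the spheres so that $\mu\le\mu_1$, and put $J=v'-v$. Taking for $T_\pm$ the durations of the flights adjacent to the kink of the first sphere, we get $I\le|J|+2|V|+2|V'|\le6\mu$. Besides, $D\le\nu\nu_1|J|$. The summand in (\ref{eq:oldter}) is therefore at most
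$$\frac{\sqrt2\,D}{\sqrt{\mu\nu\nu_1}}\le\sqrt{\frac{2D|J|}\mu}\le\sqrt{12\,\theta D},$$
and $7\sqrt{12}<25$.
\enpr

\section{The higher-order estimates}\label{s:high}

We prove Theorem \ref{th:high}. Consider a string $x_1,\ldots,x_\ell$, and put
$$e_j=c(x_j)+c(x_j^\sharp),\qquad e=e_1+\cdots+e_\ell.$$
Let $p\in\partial\phi(x_1)$ and $g_j=\psi_p(x_j)$, so that $g_1=0$. Let $s_0,\ldots,s_\ell$ be the slopes of $\psi_p$ on the flights of velocities $V^0,\ldots,V^\ell$. We claim that
\begin{equation}\label{eq:step}
s_j-s_{j-1}\le e_j+\frac{2g_j}{\tau_*}\qquad(1\le j\le\ell).
\end{equation}
Indeed, (\ref{eq:c}) at $x_j$ says that $s_j-s_{j-1}=c(x_j)+\gamma_j(g_j-\psi_p(x_j^\sharp))$. This gives (\ref{eq:step}) if $\psi_p(x_j^\sharp)\ge g_j$. Otherwise, (\ref{eq:c}) and Lemma \ref{l:basic}(i) at $x_j^\sharp$ give
$$\gamma_j\big(g_j-\psi_p(x_j^\sharp)\big)\le c(x_j^\sharp)+\frac{2\psi_p(x_j^\sharp)}{\tau_*}\le c(x_j^\sharp)+\frac{2g_j}{\tau_*}\,,$$
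which proves the claim.

Let $B_j=\sum_{r\le j}(e_r+2g_r/\tau_*)$. This is a non-decreasing sequence, with $B_0=0$. By Lemma \ref{l:basic}(ii) we have $-e\le s_0\le0$, and so (\ref{eq:step}) implies $s_j\le B_j$. Integrating the slopes from $x_1$ to $x_j$, we find $g_j\le\tau^*B_{j-1}$. It follows that
$$B_j\le\rho B_{j-1}+e_j,\qquad\hbox{hence}\qquad B_j\le\rho^{j-1}e.$$
On the other hand, Lemma \ref{l:basic}(i) gives $s_j\ge-g_j/\tau_*\ge-B_j$. Altogether, $|s_0|\le e$ and $|s_j|\le\rho^{j-1}e$ for $1\le j\le\ell$.

Attach to $x_1$ the vectors $V^0,\ldots,V^\ell$ and the number $\lambda=\rho^{-\ell(\ell-1)/2}$. We have just shown that $K_{x_1}$ lies in a box, and that
$$(\lambda\,\vol K_{x_1})^{\frac1{\ell+1}}\le2e.$$
A kink belongs to at most $\ell$ strings, and it is the first point of at most one. The sum of $e$ over all strings is thus at most $2\ell\sum c$, and (\ref{eq:hyp}) holds with $\Lambda=4\ell$. Proposition \ref{p:crit} gives (\ref{eq:high}), with $C_\ell=\kappa_\ell(8\sqrt3\,\ell)^{1+1/\ell}$.
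\enpr

\section{Examples}\label{s:ex}

Rescaling space and time by the same factor allows us to choose the radius. Motions in a subspace are regarded as motions in $\R^n$.

\subsection{Interlocking combs: proof of Theorem \ref{th:opt}}

We use two known facts about elastic spheres. For almost every initial datum, the motion exists for all time and has only binary, non-tangential collisions (Alexander's theorem, see \cite[Theorem 4.2.1]{CIP}). Such data will be called regular. For regular data, the number of collisions is bounded by a function of $N$ \cite{BFK}. As in \cite{BI}, we perturb a configuration with many simultaneous contacts.

\paragraph{A singular motion.}
Let $2a=1$, $H=\lfloor\sqrt{N/5k}\rfloor$ and $L=Hk$. We work in a plane with coordinates $(X,Y)$. For $1\le i\le H$, the line $Y=2i$ carries initially:
\begin{itemize}
\item discs at rest at $X=0,2,\ldots,2L$, which form a comb;
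\item a reserve of discs at rest at $X=2L+1,2L+2,\ldots,3L$;
\item $H$ trains of $k$ touching discs, of velocity $(1,0)$. The $j$-th train is placed so as to occupy $X=-jk,\ldots,-jk+k-1$ at time $2(i+j)$.
\end{itemize}
For $1\le j\le H$, we add a moving comb of $L$ discs at $X=1,3,\ldots,2L-1$ and $Y=t-2j$, of velocity $(0,1)$. This uses $H(4L+1)\le5H^2k\le N$ discs. The remaining ones are put at rest, apart from each other, in the quadrant $X,Y<-2$. Exactly $2H^2k$ discs move initially, with unit speed, and $H\ge\frac12\sqrt{N/5k}$. Therefore
$$\frac1{20}\le\vv^2=\frac{H^2k}N\le\frac15\,.$$

At time $2(i+j)$, the $j$-th moving comb fills the holes of the $i$-th fixed comb, just as the $j$-th train arrives. A block of touching discs is formed, whose horizontal velocities are $1$ for the first $k$ discs and $0$ for the others. We declare that after this instant they are $1$ for the last $k$ discs and $0$ for the others, the vertical velocities being unchanged. Thus the train stops, $k$ discs of the reserve leave to the right, and both combs continue unaffected. In this motion all contacts are horizontal.

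\paragraph{Nearby motions.}
A slight dilation of the initial positions separates all the discs. Hence every neighbourhood of our initial datum contains a set of positive measure of regular data in $\R^n$. Take any sequence of regular data that converges to it, and consider the collisions in $[0,4H+2]$. Their number and the speeds are bounded. Along a subsequence, the ordered list of colliding pairs is constant, and the collision times, the trajectories and all the intermediate velocities converge. The limit is a motion without overlap, with a finite ordered list of elastic reflections between touching spheres. Several may occur at the same time, and at each of them the incoming relative normal velocity is non-positive.

We claim that this limit is the singular motion. We argue by induction over the finite set made of the limit collision times and the times $2(i+j)$. Suppose that the two motions agree until such a time $t<4H+2$. All contacts at time $t$ are horizontal, and the horizontal velocities are $0$ or $1$. So a reflection either does nothing, or changes the horizontal velocities of two neighbours from $1,0$ to $0,1$. After the last reflection at time $t$, the horizontal velocities must be non-decreasing along each block, since otherwise two discs would overlap. This determines them, and proves the claim.

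It follows also that, at time $2(i+j)$, each pair of neighbours in the block makes at most $k$ exchanges, and that each of the $2L$ pairs located in $0\le X\le2L$ makes exactly $k$. The latter pairs consist of one disc from each comb. For them, the jump and the tangential relative speed both equal $1$, and the speeds are at most $\sqrt2<7\vv$. The number of these exchanges is
$$H^2\cdot2L\cdot k=2H^3k^2\ge\frac14\left(\frac N{5k}\right)^{3/2}k^2\ge\frac{N^{3/2}k^{1/2}}{45}\,.$$
Along the subsequence, the corresponding collisions have $|(v'-v)\wedge(v_1-v)|\to1\ge5\vv^2$. Within one unit of time from such a collision, each of its spheres has at most $2k$ jumps of size $1+o(1)$, and boundedly many of size $o(1)$. By (\ref{eq:tent}) with $T_\pm=1$, we have $I\le2+2k+o(1)$, so that eventually $\theta\ge1/(5k)$.

Every sequence of regular data converging to the singular datum thus has a subsequence that satisfies the conclusion of the theorem. Consequently, all regular data in some neighbourhood satisfy it.
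\enpr

\subsection{A ring: proof of Proposition \ref{p:ex}(a)}

Let $a=1$, let $N$ be even and large, and put $\eta=\pi/N$. In $\R^3$, with coordinates $(X,Y,Z)$, consider the $N/2$ horizontal lines through the origin whose polar angles are odd multiples of $\eta$. The half-turns about them generate a group of order $N$, whose other elements are the rotations about the vertical axis by multiples of $4\eta$. Let $y(t)$ be the billiard trajectory outside the cylinders of radius $1$ about these lines, with
$$y(0)=(r_0,0,0),\qquad r_0\sin\eta=1+\eta^2,\qquad\dot y(0)=(0,1,1).$$

Let $r$ be the distance from $y$ to the vertical axis. The function $r^2$ is convex in time, since each reflection increases its derivative, and it is stationary at $t=0$. Hence $r\ge r_0$ and $r\sin2\eta\ge2+\eta^2/2$. This has two consequences. First, $y$ stays at distance greater than $2$ from its images under the non-trivial rotations about the vertical axis. Second, the sum of the distances from $y$ to two different lines is at least $2+\eta^2/2$. The $N$ images of $y(t)$ therefore form a motion of elastic spheres, in which each reflection of $y$ gives $N/2$ binary collisions. All speeds equal $\sqrt2$, so that $\vv=1$, and all flights last at least $\tau=\eta^2/3$.

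For $0\le t\le\eta/100$, we have $|Z|,|X-r_0|\le\eta/50$. The point remains in the slit between the cylinders of angles $\pm\eta$, where
$$|Y|\cos\eta\le X\sin\eta-\sqrt{1-Z^2},\qquad\hbox{hence}\qquad|Y|\le1.1\,\eta^2.$$
There are at most $1+3/(100\eta)$ reflections in this interval. Each changes $\dot X$ by at most $3\eta$, and $\dot Z$ by at most $3\eta/50$. For large $N$, we deduce $|\dot X|\le0.1$ and $|\dot Z-1|\le0.002$, and then $|\dot Y|\ge0.99$. So a flight lasts at most $3\eta^2$, and there are at least $\lfloor1/(300\eta)\rfloor$ reflections. At each of them,
$$|(v'-v)\wedge(v_1-v)|=4|\dot Y\dot Z|+O(\eta)\ge3.$$
We have obtained at least $cN^2$ collisions that are $3$-oblique, while $a/(\vv\tau)=3N^2/\pi^2$. This rules out any exponent below $\frac14$.
\enpr

\subsection{A product motion: proof of Proposition \ref{p:ex}(b)}

Let $2a=1$. Consider $2h$ elastic rods on a line, with $z_i(0)=2i$ and $\dot z_i(0)=(-1)^{i+1}$. The $i$-th rod reverses its velocity exactly at the times $j+\frac12$, for the integers $j$ such that $|j|<i\le2h-|j|$. Define $N=(2h)^\ell$ trajectories in $\R^\ell$ by
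$$y_{i_1\ldots i_\ell}(t)=\left(z_{i_1}\Big(t+\frac1\ell\Big),\,z_{i_2}\Big(t+\frac2\ell\Big),\ldots,\,z_{i_\ell}(t+1)\right).$$
Two spheres can touch only if their indices differ in a single place, and then they collide head-on. This is thus a motion of elastic spheres, with $\vv^2=\ell/2$. Its collisions are binary, because different coordinates have different collision times. Every flight lasts at least $1/\ell$.

Suppose that $h$ is large, that all the indices lie between $h/2$ and $3h/2$, and that $|t|\le h/4$. The sphere then receives jumps of size $2$ at intervals $1/\ell$, along each coordinate axis in turn. Its strings have $\rho\le2\ell-1$ and $|V^0\wedge\cdots\wedge V^\ell|\ge2^\ell\vv$. The total number of such strings is of order $h^{\ell+1}$, that is $N^{1+1/\ell}$.
\enpr

\subsection{A turning chain: proof of Proposition \ref{p:ex}(c)}

Let $2a=1$, and let $\vec e_s$ be the image of $(1,0)\in\R^2$ under $s$ quarter-turns. We make a chain of discs $P_1,\ldots,P_q$ turn slowly, and we send a fast pulse through it whenever it is parallel to an axis.

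Let $\delta>0$ be small. For $1\le s\le q$, the $s$-th pulse consists of collisions at times $s/\delta=t_{s,0}<\cdots<t_{s,q}$. At time $t_{s,\alpha}$, the disc $P_\alpha$ transfers the velocity $J_{s,\alpha}\vec e_s$ to $P_{\alpha+1}$. Here $P_0$ and $P_{q+1}$ are auxiliary discs, used for this pulse only, so that $N=3q$. Given parameters $\xi_{s,\alpha}$ with $-1\le s\le q$, we start $P_\alpha$ at $t=0$ from $2\alpha\vec e_0$ with velocity $\delta(\xi_{0,\alpha}\vec e_0+\xi_{-1,\alpha}\vec e_{-1})$, and we set
$$J_{s,0}=1,\qquad J_{s,\alpha}=J_{s,\alpha-1}-\delta(\xi_{s,\alpha}+\xi_{s-2,\alpha}).$$
After the $s$-th pulse, $P_\alpha$ has the velocity $\delta(\xi_{s,\alpha}\vec e_s+\xi_{s-1,\alpha}\vec e_{s-1})$.

Put $h_{s,\alpha}=t_{s,\alpha}-t_{s,\alpha-1}$. We fix $h_{s,q}=1$, and $\xi_{s,\alpha}=-2\alpha$ if $\alpha=1$ or $s\in\{-1,q\}$. The other $h$'s and $\xi$'s are to be found from the contact conditions
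$$y_{\alpha+1}(t_{s,\alpha})-y_\alpha(t_{s,\alpha})=\vec e_s\qquad(1\le s\le q,\ 1\le\alpha<q).$$
These equations are polynomial in $(\delta,h,\xi)$. At $\delta=0$ they read $Y_{s,\alpha+1}-Y_{s,\alpha}=(1+h_{s,\alpha})\vec e_s$, where
$$Y_{s,\alpha}=2\alpha\vec e_0+\sum_{r=0}^{s-1}(\xi_{r,\alpha}\vec e_r+\xi_{r-1,\alpha}\vec e_{r-1})+\sum_{r=1}^{s-1}h_{r,\alpha}\vec e_r .$$
This linear system is triangular and invertible: the component along $\vec e_{s-1}$ determines $\xi_{s-1,\alpha+1}$, and that along $\vec e_s$ determines $h_{s,\alpha}$. Its solution is $h_{s,\alpha}=1$, $\xi_{s,\alpha}=-2\alpha$. The implicit function theorem gives a nearby solution for small $\delta$. In the limit, the vector $y_{\alpha+1}-y_\alpha$ moves along the segment from $2\vec e_s$ to $2\vec e_{s+1}$ between two pulses. During a pulse, it has length $1$ only at the prescribed collision, with relative normal velocities $\mp1$. Hence the discs of the chain do not overlap for small $\delta$. They stay in a bounded region for $0<t<(q+1)/\delta$, which we take as our time interval.

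The auxiliary discs of the $s$-th pulse touch the ends of the chain at the prescribed times. The velocity of $P_0$ jumps from $w_s+\vec e_s$ to $w_s$, and that of $P_{q+1}$ from $w_s'$ to $w_s'+J_{s,q}\vec e_s$. We choose $w_s,w_s'$ in the open unit disc, with negative components along $\vec e_s$, so that the limits as $\delta\to0$ of all these $4q$ velocities are pairwise non-parallel. The sign condition keeps $P_0$ behind the chain, and $P_{q+1}$ ahead of it, around the time of the pulse. At other times they are far from the chain. Two auxiliary discs of different pulses $s,s'$ cannot meet, because non-parallelism would force both $t-s/\delta$ and $t-s'/\delta$ to be $O(1)$.

A collision changes the kinetic energy by $O(\delta)$, or by less than $m$ if it involves an auxiliary disc. An initial internal energy $m$ per disc therefore makes the motion admissible, with $1\le\vv^2\le3$. For each disc of the chain, the second kink of one pulse and the first kink of the next form a $2$-string with $|J_1\wedge J_2|=1+O(\delta)$. There are $q(q-1)$ such strings. The unweighted sum is thus at least $cN^2$, while $(N\vv)^{3/2}=O(N^{3/2})$.
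\enpr

\end{document}
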